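\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}{Question}
\numberwithin{equation}{section}

\newcommand{\uh}{{\upharpoonright}}
\newcommand{\eps}{\varepsilon}

\title[Intersection principles for finite sets]{Maximal intersecting families of finite sets compute 1-generics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cholak, Downey and Igusa proved that the degrees able to find maximal intersecting subfamilies of all computable families are those that compute a Cohen 1-generic. We show that, for every $n\geq2$, the full strength of the $n$-intersection principle is already present in one c.e.\ family of finite sets, each of which contains $0$, $1$ or $2$. We also determine, for every intersection principle, the least number of points that can pierce a computable family of full strength. It is three for 2IP and two for all the others. A minimal degree solves all instances of 2IP that are pierced by two points. The lower bounds yielding 1-generics are provable in RCA$_0$.
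\end{abstract}

\maketitle

\section{Introduction}

Every family of sets has a subfamily that is maximal with the finite intersection property. For countable families this needs no choice, but the subfamily may be hard to find, as Dzhafarov and Mummert \cite{DM} discovered. It is now known exactly how hard. In this paper we ask how simple a family can be while remaining as hard as possible.

A \emph{family} is a sequence $\langle X_i\rangle$ of subsets of $\omega$, not all empty. It is \emph{computable}, or \emph{c.e.}, if the relation $x\in X_i$ is. It is \emph{pierced by $k$ points} if some set of $k$ numbers meets every $X_i$.

\begin{defn}
Let $n\geq2$. A set $S$ of indices is \emph{$n$-intersecting} if any at most $n$ of the sets $X_i$, $i\in S$, have a common element. An \emph{$n$IP solution} is a maximal $n$-intersecting set. An \emph{FIP solution} is a set that is maximal among those that are $n$-intersecting for all $n$. If P is one of these principles, a degree \emph{solves} P for a family if some P solution is c.e.\ in that degree.
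\end{defn}

For families of distinct sets, this says that the degree computes a function listing a maximal subfamily, as in \cite{CDI}. Our hard families will consist of distinct sets. Any c.e.\ family can be turned into a computable one with the same solutions, by tagging elements with the stages at which they have appeared. Giving each nonempty set a private element makes the nonempty sets distinct.

A real $G$ is \emph{1-generic} if, for every c.e.\ set $W$ of strings, some initial segment of $G$ is in $W$ or has no extension in $W$. A degree is \emph{hyperimmune} if it computes a function not dominated by any computable function. Dzhafarov and Mummert showed that hyperimmunity is necessary for solving all computable families. Diamondstone, Downey, Greenberg and Turetsky \cite{DDGT} showed that a 1-generic is sufficient, and that among $\Delta^0_2$ degrees it is necessary. The classification was completed in \cite{CDI}.

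\begin{thm}[Cholak, Downey and Igusa \cite{CDI}]\label{T:CDI}
Let P be FIP or $n$IP. A degree solves P for all computable families if and only if it computes a 1-generic.
\end{thm}

Cintioli has since proved that the corresponding equivalences hold over RCA$_0$ \cite{C1}, and that the generic cannot be extracted uniformly \cite{C2}.

The hard families of \cite{CDI} and \cite{C1} are built around a copy of the binary tree. They consist of infinite sets, and they contain infinitely many pairwise disjoint members. We remove both features.

\begin{thm}\label{T:finite}
For every $n\geq2$ there is a c.e.\ family of finite sets, pierced by three points, such that every degree solving $n$IP for it computes a 1-generic. Hence a degree solves $n$IP for all c.e.\ families of finite sets if and only if it computes a 1-generic.
\end{thm}

Families of finite sets were first studied in \cite{DDGT}, where the principles were found to differ on them. As we recall Downey's account of that work \cite{D}, the second sentence of Theorem \ref{T:finite} was obtained there for $n=2$ and $\Delta^0_2$ degrees. We do not use that result. The theorem fails if we replace ``c.e.'' by ``computable'', or $n$IP by FIP; see the end of Section \ref{S:finite}.

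Our second result finds the exact number of points needed for each principle.

\begin{thm}\label{T:points}
Let P be FIP or $n$IP, and let $k\geq1$. The following are equivalent.
\begin{enumerate}
\item The degrees that solve P for all computable families pierced by $k$ points are exactly those that compute a 1-generic.
\item Either $k\geq3$, or $k=2$ and P is not 2IP.
\end{enumerate}
Every degree that solves 2IP for all computable families pierced by two points is hyperimmune, and there is a minimal degree that does so.
\end{thm}

In terms of graphs, enumerating a maximal clique in a c.e.\ graph can require a 1-generic when the vertex set is a union of three computable cliques, but not when it is a union of two.

We take from \cite{CDI} the device of making one copy of a set for each $j$ and cutting it off when $j$ enters the halting set. The idea of letting intersections appear very late goes back to the hyperimmunity proof in \cite{DM}. We do not decode a generic path through a tree. Instead we show that each member of a solution can reconstruct part of that solution. If the solution computes no 1-generic, this lets each member predict how slowly the solution will continue, and we use the predictions to contradict maximality.

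Section \ref{S:dom} supplies the predictions, and Section \ref{S:con} gives the construction. The two theorems are proved in Sections \ref{S:finite} and \ref{S:two}, and Section \ref{S:rm} treats reverse mathematics. For background see \cite{So} and \cite{Si}. We write $K$ for the halting set, $K_s$ for its enumeration, and $W_{e,s}$ for the set of $y<s$ on which program $e$ halts within $s$ steps. Recall that $K$ computes a 1-generic.

\section{Domination}\label{S:dom}

An oracle that computes no 1-generic may be hyperimmune. However, its functions can be bounded by a partial computable function that sees only the past of the oracle. The proof is a permitting argument of the kind used for array noncomputable degrees in \cite{DJS}.

\begin{lem}\label{L:dom}
Suppose that $T\in\omega^\omega$ computes no 1-generic, and let $h\leq_T T$. There is a partial computable $\psi$ such that $\psi(T\uh a){\downarrow}\geq h(a)$ for all $a$.
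\end{lem}

\begin{proof}
Replace $h(a)$ by the least $b>a$ that bounds the values, uses and running times of the computations of $h(0),\dots,h(a)$. Then $h$ is nondecreasing, and from $T\uh b$ we can decide whether $h(a)\leq b$ and, if so, find $h(a)$. Let $m_0=0$ and $m_{i+1}=h(m_i)$. From $T\uh a$ we can compute the list of all $m_i\leq a$.

Regard the $W_e$ as sets of strings. Let $\sigma_0$ and $\sigma_1$ be empty. Given $\sigma_i$, look for the least $e\leq i$ such that $W_{e,m_{i+2}}$ contains an extension of $\sigma_i$ but no initial segment of it. If there is one, we \emph{serve} $e$ by setting $\sigma_{i+2}=\tau0$, where $\tau$ is the first such extension. Otherwise let $\sigma_{i+2}=\sigma_i0$. Note that $\sigma_i$ is computable from $T\uh m_i$.

Fix a parity, and let $G$ be the union of the $\sigma_i$ of that parity. Since $G\leq_TT$, there is an $e$ such that $W_e$ contains no initial segment of $G$ but contains an extension of each of them. At steps of this parity, $e$ is never served, and each smaller index is served at most once. So for all large $i$ of this parity, the first stage $s_i$ at which $W_e$ contains an extension of $\sigma_i$ exceeds $m_{i+2}$.

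Fix such an $e$ for each parity. Given $T\uh a$, find the $i$ with $m_i\leq a<m_{i+1}$, and output $s_i$. This always converges, and for large $a$ we have $s_i>m_{i+2}=h(m_{i+1})\geq h(a)$. Adding a constant handles the remaining $a$.
\end{proof}

\section{Construction}\label{S:con}

We first say which sets of indices are to be allowed, and later find families that realize this pattern. Fix $k\geq2$ \emph{colors} $0,\dots,k-1$. The indices, which we call \emph{vertices}, are codes for tuples of two kinds. In both, $\kappa<k$ is the color of the vertex.
\begin{itemize}
\item A \emph{record} is $x=(\kappa,t,p,j)$, where $t,j\in\omega$ and $p$ is a finite set of vertices below $t$. We write $t(x)$, $p(x)$ and $j(x)$ for its entries, and choose the coding so that $x\geq t(x)$.
\item A \emph{probe} is $(\kappa,e,j)$, where $e,j\in\omega$.
\end{itemize}
The set $p(x)$ should be thought of as a guess at the part of the solution below $t(x)$.

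We define simultaneously when one vertex \emph{reaches} another and when a set of vertices is \emph{legal}.
\begin{itemize}
\item The record $(\kappa,t,p,j)$ reaches $y$ if $p$ is legal and either $y\in p$, or $y\geq t$ and $j\notin K_y$.
\item The probe $(\kappa,e,j)$ reaches $y$ if $y\in W_{e,s}$ for some $s$ with $j\notin K_s$.
\end{itemize}
Two vertices are \emph{adjacent} if one reaches the other. A set is legal if it has no \emph{forbidden} subset, as specified by one of the following rules.
\begin{description}
\item[Rule A$_n$, for $k\geq n\geq2$] A forbidden set consists of $n$ vertices of different colors, the least of which is adjacent to none of the others.
\item[Rule B, for $k=2$] A forbidden set consists of three vertices, not all of one color, none of which reaches both of the others.
\end{description}

Since $p(x)$ lies below $x$, this is a well-founded recursion. If we allow only stages up to $s$ in the clause for probes, we obtain decidable notions of reaching, adjacency and legality \emph{at stage $s$}. These increase with $s$, and a finite set is legal exactly when it is legal at some stage.

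For the rest of this section we fix either rule, a maximal legal set $S$, and an oracle $Z\not\geq_TK$ in which $S$ is c.e.

\begin{lem}\label{L:K}
\leavevmode
\begin{enumerate}
\item A vertex that reaches every other member of $S$ belongs to $S$.
\item If $\langle x_j\rangle$ is a computable sequence of vertices and $x_j\in S$ for all $j\notin K$, then $x_j\in S$ for infinitely many $j\in K$.
\end{enumerate}
\end{lem}

\begin{proof}
Under either rule, no member of a forbidden set reaches all the other members. So (1) follows from maximality. If (2) failed, then the complement of $K$ would be c.e.\ in $Z$.
\end{proof}

Let $F_a$ be the finite set of records $y<a$ with $j(y)\in K_a$. Put
\[
F=\bigcup_aF_a,\qquad S_a=S\cap F_a,\qquad T=\langle S_a:a\in\omega\rangle .
\]
We will often use the following consequence of the definitions.
\begin{equation}\label{E:old}
\parbox{0.84\textwidth}{A vertex $y\in F_a$ reaches no vertex $\geq a$. A record $x$ with $t(x)\geq a$ reaches $y\in F_a$ if and only if $p(x)$ is legal and $y\in p(x)$.}
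\end{equation}

A record $x$ is a \emph{witness against} $y$ if $y\in F_{t(x)}\setminus p(x)$. In that case $x>y$, and $x$ is not adjacent to $y$. A record $z\in S\cap F$ is \emph{exact} if $p(z)$ is legal and $p(z)\cap F_{t(z)}=S_{t(z)}$. The set of exact records is c.e.\ in $T$.

\begin{lem}\label{L:exact}
For every color $\kappa$ and every $t$ there is an exact record $z$ of color $\kappa$ with $t(z)=t$. Moreover, $T\leq_TZ$.
\end{lem}

\begin{proof}
For $j\notin K$, the record $(\kappa,t,S\cap[0,t),j)$ reaches all of $S$. By Lemma \ref{L:K} it belongs to $S$ for some $j\in K$, and then it is exact.

It follows that if $y\in F\setminus S$, then $S$ contains a witness against $y$ of every color. This cannot happen for $y\in S$, since $y$ together with suitable witnesses would be forbidden. Hence $Z$ can decide membership in $S$ for the elements of $F$.
\end{proof}

\begin{defn}
A color is \emph{informed} if for every $h\leq_TT$ there is a partial computable $\theta$ such that $\theta(x){\downarrow}\geq h(t(x))$ for all records $x\in S$ of that color.
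\end{defn}

A color is informed if its records can reconstruct old parts of $T$, even when they have to be told which parts are old enough.

\begin{lem}\label{L:read}
Suppose that $T$ computes no 1-generic. Let $r\leq_TT$ satisfy $r(a)>a$ for all $a$, and let $\lambda$ be a color. Suppose there is a computable function $\rho$ such that $\rho(x,a,b)=S_a$ whenever $x\in S$ is a record of color $\lambda$, $b\geq r(a)$ and $t(x)\geq r(b)$. Then $\lambda$ is informed.
\end{lem}

\begin{proof}
Let $h\leq_TT$. The pair $(a,S_a)$ determines $T\uh a$. So three successive applications of Lemma \ref{L:dom} give partial computable functions $\psi_1,\psi_2,\psi_3$ such that, for all $a$,
\begin{align*}
b(a)&:=\psi_1(a,S_a)\geq r(a+1),\\
c(a)&:=\psi_2(a,S_a)\geq r(b(a)),\\
&\phantom{:={}}\psi_3(a,S_a)\geq\max\{h(t):t\leq c(a)\}.
\end{align*}
To compute $\theta(x)$, start with $a=0$ and $S_0=\emptyset$. Given $S_a$, compute $b(a)$ and $c(a)$. If $c(a)>t(x)$, output $\psi_3(a,S_a)$. Otherwise compute $S_{a+1}=\rho(x,a+1,b(a))$ and continue.

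If $x\in S$ is a record of color $\lambda$, then by induction this procedure sees only the true sets $S_a$. It stops because $c(a)>a$, and its output is at least $h(t(x))$.
\end{proof}

We now isolate the configuration that will give a contradiction.

\begin{defn}\label{D:block}
A \emph{block system} consists of a color $\mu$, a function $r\leq_TT$ with $r(a)>a$, and $T$-computable sequences of finite sets $L(a)\subseteq E(a)\subseteq S_{r(a)}$, with the following properties.
\begin{enumerate}
\item Every $z\in E(a)$ has $t(z)\geq a$. Every $z\in L(a)$ is exact and has an informed color.
\item Suppose that $w\notin[a,r(a))$ is a probe of color $\mu$, and that $E(a)\cup\{w\}$ is legal at stage $s$. Then $w$ is adjacent at stage $s$ to a member of $L(a)$.
\end{enumerate}
\end{defn}

\begin{prop}\label{P:block}
There is no block system.
\end{prop}

\begin{proof}
Suppose there is one. Let $a_0=0$ and $a_{i+1}=r(a_i)$. Let $h(t)$ be the least stage at which $p(z)$ is legal for all $z\in L(a_i)$ with $i\leq t+2$. Then $h\leq_TT$. Choose a partial computable $\theta$ with $\theta(x){\downarrow}\geq h(t(x))$ for all records $x\in S$ of informed color.

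Let $e$ be a program that behaves as follows. On a record $x$ of informed color, it computes $\theta(x)$ and halts after more than $\theta(x)$ steps. On any other vertex it halts. Then $S\subseteq W_e$, so the probe $(\mu,e,j)$ reaches all of $S$ when $j\notin K$. By Lemma \ref{L:K} there is a probe $w=(\mu,e,j)\in S$ with $j\in K$ and $w\geq a_2$. Since $j\in K$, it reaches only finitely many vertices.

By \eqref{E:old} and the definition of reaching,
\begin{equation}\label{E:hist}
\text{if $w\notin[a_m,a_{m+1})$ and $y\in L(a_m)$ reaches $w$, then $w\in p(y)$.}
\end{equation}
For large $i$ we have $w<a_i$, and $w$ reaches no member of $L(a_i)$. The set $E(a_i)\cup\{w\}\subseteq S$ is legal. So by Definition \ref{D:block}(2) and \eqref{E:hist}, we have $w\in p(z)$ for some $z\in L(a_i)$.

Fix the least $i$ for which there is such a $z$, and fix $z$. Let $s$ be the least stage at which $p(z)$ is legal. Since $a_2\leq w<z<a_{i+1}$, we have $i\geq2$. Choose $m\in\{i-2,i-1\}$ with $w\notin[a_m,a_{m+1})$.

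As $z$ is exact, $E(a_m)\subseteq S_{a_i}\subseteq p(z)$. Thus $E(a_m)\cup\{w\}$ is legal at stage $s$, and $w$ is adjacent at stage $s$ to some $y\in L(a_m)$. By \eqref{E:hist} and the minimality of $i$, the vertex $y$ does not reach $w$. So $w$ reaches $y$ at stage $s$, which gives
\[
s>\theta(y)\geq h(t(y)).
\]
But $t(y)\geq a_m\geq i-2$, so $h(t(y))\geq s$, a contradiction.
\end{proof}

\section{The Finite Case}\label{S:finite}

Fix $n\geq2$. In this section we use Rule A$_n$ with $k=3n-3$ colors.

\begin{lem}\label{L:rep}
There is a c.e.\ family $\langle X_v\rangle$ of distinct finite sets, indexed by the vertices and each containing $0$, $1$ or $2$, whose $n$-intersecting sets are exactly the legal sets.
\end{lem}

\begin{proof}
For each set $C$ of $n-1$ colors take a number $q_C$, and put it in $X_v$ whenever the color of $v$ is in $C$. Three such sets $C$ cover all the colors, and we use $0,1,2$ for these.

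For each vertex $u$, each set $C$ of $n-1$ colors omitting the color of $u$, and each $\kappa\in C$, take a new number $q_{u,C,\kappa}$. Put it in $X_u$. Also put it in $X_v$ if $v>u$, the color of $v$ is in $C$, and $v$ either has color different from $\kappa$ or is adjacent to $u$.

Only vertices $u\leq v$ contribute to $X_v$, so $X_v$ is finite. The numbers $q_{v,C,\kappa}$ distinguish it from all earlier sets.

A set of vertices with at most $n-1$ colors is legal, and its sets share some $q_C$. Now consider $n$ vertices of different colors. A common element of their sets must be some $q_{u,C,\kappa}$, where $u$ is the least of them and $C$ is the set of colors of the others. Such a number is common to all of them exactly when the vertex of color $\kappa$ is adjacent to $u$. So there is a common element exactly when the $n$ vertices are not forbidden.
\end{proof}

Suppose, toward a contradiction, that a maximal legal set $S$ is c.e.\ in an oracle $Z$ that computes no 1-generic. Then $Z\not\geq_TK$, so Section \ref{S:con} applies, and $T$ computes no 1-generic. We will produce a block system.

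For $y\in S\cap F$, let $D(y)$ be the set of colors, other than that of $y$, of the vertices $x\in S$ with $x>y$ that are not adjacent to $y$. Legality gives $|D(y)|\leq n-2$. Maximality forces equality.

\begin{lem}\label{L:sat}
If $y\in S\cap F$, then $|D(y)|=n-2$, and $S\cap F$ contains a witness against $y$ of each color in $D(y)$.
\end{lem}

\begin{proof}
Let $D\supseteq D(y)$ be a set of $n-2$ colors other than that of $y$. Let $\kappa\in D$, fix $a$ with $y\in F_a$, and put
\[
x_j=(\kappa,\ a,\ (S\cap[0,a))\setminus\{y\},\ j).
\]
For $j\notin K$, the record $x_j$ reaches every member of $S$ except $y$. A forbidden subset of $S\cup\{x_j\}$ would contain $x_j$, so its least member would have to be $y$. Its other $n-1$ members would then have different colors in $D$, which is impossible. Thus $x_j\in S$.

By Lemma \ref{L:K}, $x_j\in S$ for some $j\in K$. This is a witness against $y$ in $S\cap F$, so $\kappa\in D(y)$.
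\end{proof}

In particular, $T$ can find $D(y)$ by searching for the witnesses. By Lemma \ref{L:exact} and the pigeonhole principle, for each color $\kappa$ we can fix a set $D_\kappa$ such that there are exact records $z$ of color $\kappa$ with $D(z)=D_\kappa$ and $t(z)$ arbitrarily large.

Given $a$, use $T$ to find such a record $z_\kappa(a)$ with $t(z_\kappa(a))\geq a$. Let $E(a)$ consist of the records $z_\kappa(a)$ for $\kappa<k$, together with a witness against $z_\kappa(a)$ from $S\cap F$ of each color in $D_\kappa$. Let $r(a)$ be the least $b>a$ with $E(a)\subseteq F_b$.

Say that a color $\lambda$ \emph{sees} $\kappa$ if $\lambda\notin D_\kappa\cup\{\kappa\}$. Call $\lambda$ \emph{good} if it sees at least $n$ colors.

\begin{lem}\label{L:good}
There are at least $n$ good colors, and every good color is informed.
\end{lem}

\begin{proof}
A color that is not good belongs to at least $k-n$ of the sets $D_\kappa$. If there are $\beta$ such colors, then
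\[
\beta(k-n)\leq k(n-2)<(k-n)^2,
\]
since $(2n-3)^2-(3n-3)(n-2)=n^2-3n+3>0$. Hence $\beta<k-n$.

Now let $x\in S$ be a record of good color $\lambda$, with $b\geq r(a)$ and $t(x)\geq r(b)$. If $\lambda$ sees $\kappa$, then by the definition of $D(\cdot)$, the record $x$ is adjacent to both $z_\kappa(a)$ and $z_\kappa(b)$. By \eqref{E:old}, $p(x)$ is legal and contains both of them.

We first show that $p(x)\cap F_b\subseteq S$. Given $y\in p(x)\cap F_b$, choose $n-1$ colors $\kappa$ that are seen by $\lambda$ and differ from the color of $y$. The corresponding records $z_\kappa(b)$ exceed $y$. As $p(x)$ is legal, one of them is adjacent to $y$. By \eqref{E:old} and exactness, $y\in S$.

Next we claim that a vertex $y\in F_a$ lies outside $S$ if and only if $p(x)\cap F_b$ contains witnesses against $y$ of $n-1$ different colors, none of them the color of $y$. If $y\notin S$, then the records $z_\kappa(a)$ with $\kappa$ seen by $\lambda$ supply the witnesses. Conversely, such witnesses lie in $S$ by the previous paragraph, and they form a forbidden set with $y$.

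So $S_a$ can be computed from $x,a,b$, and Lemma \ref{L:read} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:finite}]
Let $L(a)=\{z_\kappa(a):\kappa\text{ is good}\}$. Fix a good color $\kappa_0$ and a color $\mu$ that sees it. We check that this gives a block system. Condition (1) holds by Lemma \ref{L:good}. For (2), let $w$ be a probe of color $\mu$ such that $E(a)\cup\{w\}$ is legal at stage $s$.

If $w<a$, take $n-1$ members of $L(a)$ with colors other than $\mu$. They all exceed $w$, so one of them is adjacent to $w$ at stage $s$.

If $w\geq r(a)$, consider $y=z_{\kappa_0}(a)$, its $n-2$ witnesses in $E(a)$, and $w$. These $n$ vertices have different colors, and $y$ is the least. The witnesses are not adjacent to $y$, so $w$ is adjacent to $y$ at stage $s$.

This contradicts Proposition \ref{P:block}. Hence the family of Lemma \ref{L:rep} is as required. The converse direction of the second sentence follows from Theorem \ref{T:CDI}.
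\end{proof}

The two limitations mentioned in the introduction are easy to see. First, an FIP solution for a c.e.\ family of finite sets has the form $\{i:x\in X_i\}$, and so is c.e. Second, a computable family of finite sets has a c.e.\ $n$IP solution. At stage $s$, add the least new $i\leq s$, if any, such that $X_i\cap[0,s]$ meets the intersection of any at most $n-1$ sets already chosen. An index $i$ that is compatible with the final set is eligible at all large stages until it is added, so it is added.

\section{The Two-Point Case}\label{S:two}

Given either rule with $k$ colors, define a computable family as follows. The set $X_v$ contains the color of $v$, and it contains $k+\langle G,s\rangle$ for every finite set $G\ni v$ that is legal at stage $s$. These sets are distinct and are pierced by $k$ points. Since sets of one color are legal, finitely many $X_v$ have a common element exactly when their indices form a legal set.

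Thus under Rule A$_2$ the maximal legal sets are the 2IP solutions. Under Rule B they are the FIP solutions, and also the $n$IP solutions for every $n\geq3$.

\begin{prop}\label{P:B}
Under Rule B, every oracle that enumerates a maximal legal set computes a 1-generic.
\end{prop}

\begin{proof}
Suppose that $Z$ enumerates a maximal legal set $S$ and computes no 1-generic. Use $T$ to find exact records $z_0(a),z_1(a)$ of colors $0,1$ with $t(z_\kappa(a))\geq a$. Let $E(a)=L(a)=\{z_0(a),z_1(a)\}$, and let $r(a)$ be the least $b>a$ with $E(a)\subseteq F_b$.

Let $x\in S$ be a record with $t(x)\geq b\geq r(a)$. Given $y\in S_b$, take the $z\in E(a)$ whose color differs from that of $y$. Neither $y$ nor $z$ reaches $x$, so $x$ reaches both. Hence $p(x)$ is legal and contains $S_b$. Conversely, if $y\in p(x)\cap F_a$, then $\{y,z_0(a),z_1(a)\}\subseteq p(x)$ is legal. Since $y$ reaches neither $z_\kappa(a)$, one of them reaches $y$, and so $y\in S$ by exactness.

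Thus $S_a=p(x)\cap F_a$, and both colors are informed by Lemma \ref{L:read}. Condition (2) of Definition \ref{D:block} is immediate from Rule B, for either $\mu$. This contradicts Proposition \ref{P:block}.
\end{proof}

\begin{prop}\label{P:hyp}
Under Rule A$_2$ with two colors, every oracle that enumerates a maximal legal set has hyperimmune degree.
\end{prop}

\begin{proof}
If the degree of $Z$ is not hyperimmune, then $Z\not\geq_TK$. Every $h\leq_TT$ has a computable majorant, so both colors are informed. Let $\mu=0$, and let $E(a)=L(a)$ consist of one exact record $z$ of color $1$ with $t(z)\geq a$. With $r$ defined as before, this is a block system, contrary to Proposition \ref{P:block}.
\end{proof}

It remains to show that two points do not suffice for 2IP.

\begin{prop}\label{P:min}
There is a minimal degree that solves 2IP for every c.e.\ family pierced by two points.
\end{prop}

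The indices of such a family split into computable sets $V_0,V_1$, each of which is 2-intersecting. Say that two indices \emph{meet} if their sets do. To each binary string $\sigma$ we attach a finite 2-intersecting set $C(\sigma)$. It is empty for the empty string. We obtain $C(\sigma\eps)$ from $C(\sigma)$ by adding every $v\in V_\eps$ with $v\leq|\sigma|$ that is seen by stage $|\sigma|$ to meet all members of $C(\sigma)\cap V_{1-\eps}$. For a real $M$, the set $C(M)=\bigcup_sC(M\uh s)$ is 2-intersecting and c.e.\ in $M$.

For strings of equal length, write $\sigma\leq_\eps\tau$ if $\tau$ has the bit $\eps$ wherever $\sigma$ does. Then
\begin{equation}\label{E:mono}
\sigma\leq_\eps\tau\ \Longrightarrow\
C(\sigma)\cap V_\eps\subseteq C(\tau)\ \text{ and }\ C(\tau)\cap V_{1-\eps}\subseteq C(\sigma).
\end{equation}
This follows by induction on the length. If the last bits agree, then the string that is required to add more indices has fewer to meet. If they differ, then only the right-hand sides of the two inclusions grow. This monotonicity is what distinguishes two points from three.

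We will build $M$ by the splitting tree method of Spector and Sacks (see \cite{So}), using trees that keep enough comparable pairs.

\begin{defn}
A \emph{condition} is a nonempty c.e.\ set $P$ of binary strings with the following property. From $\nu\in P$, $\eps<2$ and an index $i$, we can compute proper extensions $w,u$ of $\nu$ such that
\begin{enumerate}
\item $w\in P$ and $w\leq_\eps u$;
\item if $\varphi_i(0){\downarrow}=m$, then $u\eps^m\in P$.
\end{enumerate}
We call $(w,u)$ an \emph{$(\eps,i)$-fork} at $\nu$.
\end{defn}

The set $2^{<\omega}$ is a condition. If $P$ is a condition and $\nu\in P$, then so is the set $P_\nu$ of extensions of $\nu$ in $P$. Let $[P]$ be the set of reals with infinitely many initial segments in $P$.

\begin{lem}\label{L:decide}
Let $P$ be a condition, and fix a family as above and an index $v\in V_\eps$. There is a $\nu'\in P$ such that either $v\in C(\nu')$, or $v$ fails to meet some member of $C(\nu')$.
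\end{lem}

\begin{proof}
Fix $\nu\in P$. By the recursion theorem there is an index $i$ that behaves as follows. The computation $\varphi_i(0)$ finds the $(\eps,i)$-fork $(w,u)$ at $\nu$. It then waits for a stage $s\geq v$ by which $v$ meets all members of $C(u)\cap V_{1-\eps}$, and outputs $s+1$.

If it halts, take $\nu'=u\eps^{s+1}$. Otherwise $v$ fails to meet some member of $C(u)\cap V_{1-\eps}$. By \eqref{E:mono} that member is in $C(w)$, so take $\nu'=w$.
\end{proof}

For a functional $\Phi$, let $\Phi^\sigma$ be the binary string computed from $\sigma$. Strings $\sigma,\tau$ are \emph{$\Phi$-split} if $\Phi^\sigma$ and $\Phi^\tau$ are incomparable.

\begin{lem}\label{L:fork}
Suppose that every member of a condition $P$ has a $\Phi$-split pair of extensions in $P$. Then from $\nu\in P$, $\eps$ and $i$ we can compute a $\Phi$-split $(\eps,i)$-fork at $\nu$.
\end{lem}

\begin{proof}
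By repeated splitting, every member of $P$ has extensions $\delta\in P$ with $\Phi^\delta$ arbitrarily long. We define two auxiliary indices $i_1,i_2$ by the double recursion theorem, uniformly in $\nu,\eps,i$.

Let $(w_1,u_1)$ be the $(\eps,i_1)$-fork at $\nu$. Find $\Phi$-split extensions $\alpha_0,\alpha_1\in P$ of $w_1$. For $c<2$, let $\beta_c$ be the second string of the $(1-\eps,i_2)$-fork at $\alpha_c$. These steps terminate whatever $i_1$ and $i_2$ are. Declare
\[
\varphi_{i_1}(0)=m:=\max(|\beta_0|,|\beta_1|).
\]

Now $u_1\eps^m\in P$. Find an extension $\delta\in P$ of it such that $\Phi^\delta$ is at least as long as both $\Phi^{\alpha_0}$ and $\Phi^{\alpha_1}$. Choose $c$ such that $\delta$ and $\alpha_c$ are $\Phi$-split. Let $u$ be the second string of the $(\eps,i)$-fork at $\delta$, and declare
\[
\varphi_{i_2}(0)=m':=|u|-|\beta_c|.
\]

Then $w=\beta_c(1-\eps)^{m'}$ belongs to $P$, has the same length as $u$, and is $\Phi$-split with $u$. The string $u$ has property (2) by its choice. It remains to check that $w\leq_\eps u$. At positions below $|w_1|$, this holds because $w_1\leq_\eps u_1$. At positions in $[|w_1|,|\beta_c|)$, the string $u$ has the bit $\eps$. At all later positions, $w$ has the bit $1-\eps$.
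\end{proof}

\begin{lem}\label{L:min}
For every condition $P$ and functional $\Phi$, there is a condition $Q\subseteq P$ such that for all $M\in[Q]$, if $\Phi^M$ is total, then $\Phi^M$ is computable or computes $M$.
\end{lem}

\begin{proof}
Suppose that some $\nu\in P$ has no $\Phi$-split pair of extensions in $P$. Take $Q=P_\nu$. If $M\in[Q]$ and $\Phi^M$ is total, then we can compute $\Phi^M$ by searching $Q$ for convergent computations.

Otherwise, fix a computable list $(\eps_d,i_d)$ in which every pair occurs infinitely often. We enumerate $Q$ as a tree, with any member of $P$ as root. At a node of depth $d$, compute the $\Phi$-split $(\eps_d,i_d)$-fork $(w,u)$ given by Lemma \ref{L:fork}. Make $w$ a child of the node. If $\varphi_{i_d}(0){\downarrow}=m$, make $u\eps_d^m$ a second child.

Then $Q\subseteq P$ is a condition. Indeed, to find an $(\eps,i)$-fork at a node, follow first children until a depth $d$ with $(\eps_d,i_d)=(\eps,i)$, and use the fork there.

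Any $M\in[Q]$ follows a branch of this tree. At each node on the branch, $\Phi^M$ extends exactly one of $\Phi^w$ and $\Phi^u$. In the second case $\varphi_{i_d}(0)$ must converge. So $\Phi^M$ computes the next node in either case, and $M\leq_T\Phi^M$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:min}]
There are countably many functionals, families and indices. Build a descending sequence of conditions, applying Lemma \ref{L:min} for each functional, and passing to $P_{\nu'}$ as in Lemma \ref{L:decide} for each family and index. Between steps, pass to $P_\nu$ for longer and longer strings $\nu$. Let $M$ be the union of these strings.

Then $M\in[P]$ for every condition $P$ in the sequence, and $C(M)$ is a 2IP solution for each family. By Proposition \ref{P:hyp}, $M$ is not computable, so its degree is minimal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:points}]
A 1-generic always suffices, by Theorem \ref{T:CDI}. It is necessary for 2IP when $k\geq3$: use the computable family defined at the start of this section from Rule A$_2$ with three colors, whose solutions were treated in Section \ref{S:finite}. It is necessary for the other principles when $k\geq2$, by Proposition \ref{P:B}.

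When $k=1$, the set of all indices is a solution. The case of 2IP with $k=2$ is covered by Propositions \ref{P:hyp} and \ref{P:min}. A minimal degree computes no 1-generic, since the two halves of a 1-generic are Turing incomparable.
\end{proof}

\section{Reverse Mathematics}\label{S:rm}

Let 1-GEN state that for every set $A$ there is a real that is 1-generic relative to $A$. As in \cite{CDI}, the intersection principles assert the existence of a function whose range is a solution. Cintioli \cite{C1} proved that the unrestricted 2IP implies 1-GEN over RCA$_0$. Our restricted principles already do so.

\begin{thm}
Over RCA$_0$, each of the following is equivalent to 1-GEN.
\begin{enumerate}
\item For any fixed $n\geq2$, $n$IP for enumerated families of bounded sets that are pierced by three points.
\item 2IP for families pierced by three points.
\item FIP, or $n$IP for any fixed $n\geq3$, for families pierced by two points.
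\end{enumerate}
\end{thm}

\begin{proof}
By \cite{CDI}, RCA$_0$ proves that 1-GEN implies FIP and each $n$IP. The passage from enumerated families to ordinary ones is effective.

For the converses, suppose that there is no 1-generic relative to $A$. Then $A'$ does not exist as a set, since otherwise a finite extension construction would give a generic. Relativize Sections \ref{S:dom}--\ref{S:finite} and Proposition \ref{P:B} to $A$, treating $K=A'$ and $S$ as $\Sigma^0_1$ predicates. A failure of Lemma \ref{L:K}(2) would make $A'$ exist by $\Delta^0_1$ comprehension. We list the uses of induction.

The relations at stage $s$ are defined by primitive recursion. The finite sets $S\cap[0,t)$ exist by bounded $\Sigma^0_1$ comprehension, and $\Sigma^0_1$ bounding gives a stage at which a legal finite set is legal. The sequence $T$ is $\Delta^0_1$ by the proof of Lemma \ref{L:exact}. The sequences $m_i$, $\sigma_i$ and $a_i$ are obtained by primitive recursion from total functions.

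In Lemma \ref{L:dom}, the indices below $e$ that are ever served form a finite set by bounded $\Sigma^0_1$ comprehension, and $\Sigma^0_1$ bounding gives a step after which none is served. The correctness of the procedure in Lemma \ref{L:read} is a $\Sigma^0_1$ induction. The least $i$ in Proposition \ref{P:block} is chosen for a $\Delta^0_1$ property. Finally, the number of colors is standard, so the pigeonhole argument and the choices made for each color need no induction. All of this is available in RCA$_0$.
\end{proof}

We have not found an exact description of the exceptional case of Theorem \ref{T:points}. Proposition \ref{P:min} also concerns only computable and c.e.\ instances, so it does not by itself give a separating model.

\begin{question}
Which degrees solve 2IP for all computable families pierced by two points? Does this restriction of 2IP imply 1-GEN over RCA$_0$?
\end{question}

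\begin{question}
For $n\geq3$, can the family of finite sets in Theorem \ref{T:finite} be pierced by two points?
\end{question}

\end{document}
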